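\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts,amsthm,bbm}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\vol}{vol}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\large\bf Bubble divergences from an exact reduction of the flatness constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We consider the flat spinfoam model on a cell 2-complex, regularized by the heat kernel of a compact structure group. Bonzom and Smerlak showed that, when singular flat connections do not contribute, its divergence degree is the second twisted Betti number. We give a short proof of their theorem, including the formula for the dominant part, which uses neither tubular neighborhoods nor a saddle point expansion. Near a non-singular flat connection, an explicit formula replaces the flatness constraints by independent ones with exactly the same sum of squares, and each discarded constraint leaves one power of the cutoff. The integrability hypothesis of the original statement turns out to follow from the assumption on singularities. An example shows that it cannot replace that assumption.
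\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spinfoam models attach quantum amplitudes to cell 2-complexes. The most elementary of them, the \emph{flat} model, includes the Ponzano-Regge model \cite{PR} and the weak-coupling limit of 2d Yang-Mills theory \cite{witten}. It integrates a product of delta functions, one per face, over all discrete connections. These delta functions are seldom independent, and the amplitude is then infinite. Such \emph{bubble divergences} were discussed by Perez and Rovelli \cite{perez-rovelli}, and traced to discrete Bianchi identities by Freidel and Louapre \cite{freidel-louapre}.

Their powercounting was understood in stages. Barrett and Naish-Guzman \cite{barrett} treated the finite case, where the second twisted cohomology group vanishes. Bonzom and Smerlak dealt with Abelian groups and simply connected complexes in \cite{BS-cell}. The general answer is Theorem 1 of their paper \cite{BS}: if singular flat connections do not contribute, and a certain ratio of volumes is integrable, the divergence degree is the second twisted Betti number $b^2_0$. Their derivation, which recurs in \cite{BS-sorting,smerlak}, follows Forman \cite{forman}. One fibers a tubular neighborhood of the flat connections, splits the Haar measure, expands the exponent to second order and computes a Gaussian integral on each fiber. A complete proof along these lines must also control the Jacobian of the normal exponential map and the Taylor remainder; see \cite{hwang,ludewig} for rigorous forms of the method.

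Here, we leave the exponent unexpanded. Near a non-singular flat connection, the flatness constraints split into independent ones, $y$, and $b^2_0$ redundant ones of the form $My$. The single formula
\begin{equation}\label{idea}
z=(1+M^TM)^{1/2}\,y,\qquad\text{for which}\qquad \|z\|^2=\|y\|^2+\|My\|^2,
\end{equation}
turns their joint Gaussian weight into $b^2_0$ powers of the cutoff times a \emph{normalized} Gaussian in $z$. The latter tends to a delta function, and the theorem follows.

The ingredients have a history. That a function is a squared norm in suitable coordinates near a clean manifold of minima is the Morse-Bott lemma \cite{banyaga}. The operator square root is a classical way to prove such lemmas \cite{palais}; see also \cite[App.~A]{boumal}. Tian \cite{tian} recently applied the Morse lemma with parameters to a sum of squares arising from random matrix products, selecting independent components as we do below. The case of independent constraints is treated in \cite{barrett}, and with the coarea formula in \cite{debortoli}. Our simplification is that no form of the Morse lemma has to be invoked, and no Hessian computed. Because the exponent is a sum of squares, first derivatives give the coordinates \eqref{idea} in closed form, and the limiting density with them.

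A word is needed on the hypotheses. That singularities do not contribute is a standing assumption in \cite[Sec.~III C]{BS}, made before the theorem and not repeated in its statement. We keep it, in a precise form which we prove to be the weakest one compatible with the asymptotic formula of \cite{BS}. Integrability then comes for free. The assumption cannot be dropped: with integrability as its only hypothesis, the statement would be false.

The plan is the following. Sec.~\ref{sec:connections} fixes the definitions. The proof occupies sec.~\ref{sec:power}, which ends with an illustration on the torus. We conclude in sec.~\ref{sec:conclusion}. The counter-example just mentioned, which plays no role in the proof, is given in the Appendix.

\section{Flat connections and their Betti numbers}\label{sec:connections}

In this section we recall the setting of \cite{BS}, together with one standard fact about real algebraic sets.

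\subsection{Foams and holonomies}

Let $G$ be a compact Lie group with Lie algebra $\alg$. We fix a bi-invariant metric and normalize the Haar measure as its Riemannian volume. Let $\Gamma$ be a closed foam, that is a finite oriented cell 2-complex, with $E$ edges and $F$ faces. Put
\begin{equation}
n\equiv E\dim G,\qquad N\equiv F\dim G.
\end{equation}
A connection is an element $A=(g_e)$ of $\calA\equiv G^E$. Its holonomy $H_f(A)$ is the ordered product of the $g_e^{\pm1}$ around the face $f$. The holonomies form a map $H:\calA\to G^F$, and $\calF\equiv H^{-1}(\unit)$ is the set of flat connections.

At $\phi\in\calF$, the differential $\delta^1_\phi\equiv dH_\phi:T_\phi\calA\to\alg^F$ is the last coboundary operator of the cochain complex of $\Gamma$ twisted by $\phi$. The second twisted Betti number is therefore
\begin{equation}
b^2_\phi=N-\rk\delta^1_\phi .
\end{equation}
For a linear map $L$ between Euclidean spaces, let $J(L)$ be the product of its non-zero singular values. This number depends only on the quadratic form $v\mapsto\|Lv\|^2$, and is the factor by which $L$ multiplies volumes in $(\ker L)^\perp$. In particular, the ratio of volumes in Theorem 1 of \cite{BS} is $1/J(\delta^1_\phi)$.

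\subsection{Non-singular connections}\label{sec:nonsingular}

Realize $G$ as a real algebraic group of orthogonal matrices. Then $H$ is polynomial and $\calF$ is a real algebraic set.

\begin{definition}
A flat connection $\phi$ is \emph{non-singular} if it lies on an irreducible component $C$ of $\calF$ with $\dim\ker\delta^1_\phi=\dim C$. The other flat connections form the \emph{singular set} $\calS$. We write $b^2_0$ for the largest value of $b^2_\phi$ on non-singular connections, and $\calF_0$ for the set of non-singular connections attaining it.
\end{definition}

As in \cite{BS}, we suppose that non-singular connections exist. If $\calF$ is irreducible, they all have the same Betti number, and these are the definitions of \cite{BS}. Otherwise \cite{BS} sums over components, and our maximum selects the dominant terms of that sum.

We use the following fact \cite{whitney}, \cite[Sec.~3.3]{BCR}. At a point of an irreducible real algebraic set $C$, the Zariski tangent space has dimension at least $\dim C$. If equality holds, $C$ is a smooth submanifold of dimension $\dim C$ near that point.

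At a non-singular $\phi$, the Zariski tangent space of $C$ lies in $\ker\delta^1_\phi$, because the equations of $\calA$ and the entries of $H-\unit$ vanish on $C$. Hence $C$ is, near $\phi$, a submanifold of dimension $n-\rk\delta^1_\phi$.

\section{Powercounting on the non-singular locus}\label{sec:power}

We now regularize the amplitude, remove the redundant constraints, and read off the divergence degree.

\subsection{The regularized amplitude}

Let $K_\tau$ be the heat kernel of $G$, and let $\Lambda_\tau\equiv(4\pi\tau)^{-1/2}$ be the cutoff. For a bounded measurable function $u$ on $\calA$, set
\begin{equation}
\calZ_\tau[u]\equiv\int_\calA dA\ u(A)\prod_f K_\tau\bigl(H_f(A)\bigr),\qquad \calZ_\tau\equiv\calZ_\tau[1].
\end{equation}
All limits are taken as $\tau\to0$.

\begin{definition}
If $\Lambda_\tau^{-\Omega}\calZ_\tau$ has a finite non-zero limit, $\Omega=\Omega(\Gamma,G)$ is the \emph{divergence degree} and the limit is the \emph{dominant part}.
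\end{definition}

The standing assumption of \cite{BS} is expressed there in words. We formalize it without reference to any power of the cutoff.

\begin{definition}\label{def:contribute}
\emph{The singularities do not contribute} if, for every $\epsilon>0$, there is an open set $W\supset\calS$ whose indicator function satisfies $\calZ_\tau[1_W]\le\epsilon\,\calZ_\tau$ for all small enough $\tau$.
\end{definition}

The product $\prod_fK_\tau(g_f)$ is the heat kernel of $G^F$. As in \cite{BS}, we take its small-time behavior as known. By \cite[Theorem 2.30]{BGV}, uniformly in $g\in G^F$,
\begin{equation}\label{heat}
\prod_fK_\tau(g_f)=\Lambda_\tau^N\,e^{-|g|^2/4\tau}\,a_\tau(g)+O(\tau).
\end{equation}
Here $|g|$ is the distance from $g$ to $\unit$. The factor $a_\tau$ is a polynomial in $\tau$ whose coefficients are smooth functions supported near $\unit$, and $a_0(\unit)=1$.

\subsection{Removing the redundant constraints}

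Fix a non-singular connection $\phi$, on the component $C$, and let $r\equiv\rk\delta^1_\phi$. Near $\phi$, the vector $\log H\in\alg^F$ has norm $|H|$, and its differential at flat connections is $\delta^1$. Among its $N$ components in an orthonormal basis, choose $r$ whose differentials at $\phi$ are independent. Call them $y\in\R^r$, and call the others $w\in\R^{N-r}$. Complete $y$ to coordinates $(x,y)$ on a small box $U$ centered at $\phi$.

We have $C\cap U\subset\calF\cap U\subset\{y=0\}$. By sec.~\ref{sec:nonsingular}, the first and last of these sets are submanifolds of the same dimension $n-r$. After shrinking $U$, all three therefore coincide. Thus $w(x,0)=0$, which gives
\begin{equation}
w=My,\qquad M(x,y)\equiv\int_0^1 ds\ \partial_yw(x,sy).
\end{equation}
The matrix $1+M^TM$ is positive definite, so its square root is smooth. Define $z\equiv(1+M^TM)^{1/2}y$. Then
\begin{equation}\label{pythagoras}
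\|z\|^2=\|y\|^2+\|w\|^2=|H|^2 .
\end{equation}

At points with $y=0$ we have $dz=(1+M^TM)^{1/2}dy$ and $dw=M\,dy$. The first equality shows that $(x,z)$ are coordinates on $U$, after shrinking it once more. The two together give $\|dz(v)\|=\|\delta^1(v)\|$ for every tangent vector $v$. So at every flat connection in $U$, the map $\delta^1$ has rank $r$ and $J(\delta^1)=J(dz)$. These connections lie on $C$, hence are non-singular. In summary:

\begin{lemma}\label{lem}
A non-singular connection of rank $r$ has a neighborhood $U$ with coordinates $(x,z)\in\R^{n-r}\times\R^r$ in which $|H|=\|z\|$. Every flat connection in $U$ is non-singular of rank $r$, and satisfies $J(\delta^1)=J(dz)$.
\end{lemma}

In particular, $\calS$ is closed and $\calF_0$ is a submanifold. We write $\vol$ for the induced Riemannian measure on $\calF\setminus\calS$.

\subsection{The divergence degree}

Since $N=b^2_\phi+r$, Lemma \ref{lem} gives on $U$ the exact identity
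\begin{equation}\label{key}
\Lambda_\tau^N\,e^{-|H|^2/4\tau}=\Lambda_\tau^{b^2_\phi}\ p_\tau(z),\qquad p_\tau(z)\equiv(4\pi\tau)^{-r/2}e^{-\|z\|^2/4\tau}.
\end{equation}
The function $p_\tau$ is a probability density on $\R^r$ which tends to the Dirac measure at $0$. Write $dA=\rho(x,z)\,dx\,dz$, and let $u$ be continuous with compact support in $U$. By \eqref{heat} and \eqref{key},
\begin{equation}\label{local}
\Lambda_\tau^{-b^2_\phi}\calZ_\tau[u]=\int dz\ p_\tau(z)\int dx\ \rho\,u\,a_\tau(H)+O(\tau)\ \longrightarrow\ \int dx\ \rho(x,0)\,u(x,0).
\end{equation}
Indeed, the inner integral is a polynomial in $\tau$ whose coefficients are bounded continuous functions of $z$, and $a_0(H)=1$ at $z=0$.

The number $\rho(x,0)$ is the volume spanned by the vectors $\partial_x$ and $\partial_z$. It equals the volume spanned by the $\partial_x$, which are tangent to $\calF$, times that spanned by the normal projections of the $\partial_z$. As $dz$ sends these projections to the standard basis of $\R^r$, the second factor is $1/J(dz)$. Hence $\rho(x,0)\,dx=\vol/J(\delta^1)$.

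Now let $u$ be any continuous function vanishing near $\calS$. By a finite partition of unity, it is a sum of terms each supported in some $U$ or away from $\calF$. The terms supported away from $\calF$ contribute $O(\tau)$, by \eqref{heat}. Those with $b^2_\phi<b^2_0$ contribute $o(\Lambda_\tau^{b^2_0})$, by \eqref{local}. Adding up the remaining ones, we get
\begin{equation}\label{away}
\Lambda_\tau^{-b^2_0}\calZ_\tau[u]\ \longrightarrow\ I[u]\equiv\int_{\calF_0}\frac{u\,\vol}{J(\delta^1)},\qquad\text{with } I[u] \text{ finite.}
\end{equation}
No assumption on the singularities has been used so far.

It remains to replace $u$ by $1$. Call a continuous $u:\calA\to[0,1]$ \emph{admissible} if it vanishes near $\calS$. By monotone convergence, $I\equiv I[1]\in(0,\infty]$ is the supremum of $I[u]$ over admissible $u$. As $\calZ_\tau\ge\calZ_\tau[u]$, equation \eqref{away} gives $\liminf\Lambda_\tau^{-b^2_0}\calZ_\tau\ge I$.

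Suppose that the singularities do not contribute. Given $\epsilon\in(0,1)$, take $W$ as in Definition \ref{def:contribute}, and an admissible $u$ equal to $1$ outside $W$. Then $(1-\epsilon)\calZ_\tau\le\calZ_\tau[u]$ for small $\tau$, so that
\begin{equation}
I\ \le\ \liminf\Lambda_\tau^{-b^2_0}\calZ_\tau\ \le\ \limsup\Lambda_\tau^{-b^2_0}\calZ_\tau\ \le\ \frac{I[u]}{1-\epsilon}\ \le\ \frac{I}{1-\epsilon}.
\end{equation}
Since $I[u]$ is finite, so is $I$. Letting $\epsilon\to0$, we have established

\begin{theorem}\label{thm}
Let $\Gamma$ be a closed foam whose singularities do not contribute. Then $1/J(\delta^1)$ is integrable on $\calF_0$, and
\begin{equation}\label{main}
\lim_{\tau\to0}\Lambda_\tau^{-b^2_0}\calZ_\tau=\int_{\calF_0}\frac{\vol}{J(\delta^1)}\ \in(0,\infty).
\end{equation}
In particular, $\Omega(\Gamma,G)=b^2_0(\Gamma,G)$.
\end{theorem}

This is Theorem 1 of \cite{BS}, together with the formula for the dominant part from which the Reidemeister torsion is extracted there.

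Nothing has been lost through our choice of Definition \ref{def:contribute}, because \emph{\eqref{main} conversely implies that the singularities do not contribute}. To see this, assume \eqref{main}. Pick an admissible $u$ with $I[u]>(1-\epsilon)I$, and an open set $W\supset\calS$ on which $u$ vanishes. By \eqref{away},
\begin{equation}
\frac{\calZ_\tau[1_W]}{\calZ_\tau}\le1-\frac{\calZ_\tau[u]}{\calZ_\tau}\ \longrightarrow\ 1-\frac{I[u]}{I}<\epsilon .
\end{equation}

\subsection{$\SU(2)$ on the torus}

The reduction can be seen at work on the torus, where $H$ is the commutator of two elements $g_1,g_2$. View $\SU(2)$ as the unit quaternions, and let $\vec g_1,\vec g_2$ be the imaginary parts. The real part of $H$ is $1-2\|\vec g_1\times\vec g_2\|^2$, so $|H|=2\arcsin\|\vec g_1\times\vec g_2\|$.

Near a flat connection with $\vec g_1\ne0$, let $v\in\R^2$ be the components of $\vec g_1\times\vec g_2$ in a smooth orthonormal frame of the plane orthogonal to $\vec g_1$. Then $z=2v\arcsin(\|v\|)/\|v\|$ has the properties stated in Lemma \ref{lem}. Three constraints have become two, and $b^2_0=1$. As a check, the character expansion gives $\calZ_\tau=2\pi^2\sum_{k\ge1}e^{-\tau(k^2-1)}\sim2\pi^3\Lambda_\tau$, in agreement with the value $I=2\pi^3$ found in \cite[Sec.~III D]{BS}.

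\section{Conclusion}\label{sec:conclusion}

The powercounting theorem of the flat spinfoam model comes down to the identity \eqref{key}. Of the $N$ factors $\Lambda_\tau$ supplied by the heat kernels, $\rk\delta^1_\phi$ normalize a Gaussian in independent constraints, and $b^2_\phi$ are left over. This holds near every non-singular flat connection, and it gives the asymptotics of the whole amplitude precisely when the singularities do not contribute.

Deciding whether they do is a separate problem, which we have not addressed in general. In the example below, the singular connections fill an entire component of $\calF$. We do not know whether integrability is sufficient for foams whose non-singular connections are dense in $\calF$.

\appendix
\section*{Appendix: On singularities undetected by integrability}

The Appendix of \cite{BS} contains a foam with a non-integrable ratio of volumes. Here we give one for which the ratio is integrable and yet $\Omega\neq b^2_0$. Take $G=\SU(2)$ with the metric of the unit sphere, and the foam of the presentation
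\begin{equation}
\langle\, g_1,g_2\ |\ g_1^3=g_2^3=(g_1g_2)^3=\unit\,\rangle ,
\end{equation}
so that $n=6$ and $N=9$. This group is a known source of non-reduced representation schemes \cite{lubotzky}.

\subsection*{Flat connections}

Put $g_3\equiv g_1g_2$ and $\psi_i\equiv|g_i|\in[0,\pi]$. If $t$ is the cosine of the angle between the axes of $g_1$ and $g_2$, then
\begin{equation}\label{cosine}
\cos\psi_3=\cos\psi_1\cos\psi_2-t\sin\psi_1\sin\psi_2 .
\end{equation}
Flatness means that each $\psi_i$ is $0$ or $\theta\equiv2\pi/3$. If all three equal $\theta$, then \eqref{cosine} forces $t=1$, that is $g_1=g_2$. So $\calF$ consists of one point and four disjoint 2-spheres, listed below.

Let $X_i\equiv dg_i\,g_i^{-1}$, so that $X_3=X_1+\Ad_{g_1}X_2$. The components of $\delta^1$ are $(1+\Ad_{g_i}+\Ad_{g_i}^2)X_i$. The operator in parentheses is $3$ if $g_i=\unit$, and $3$ times the projection on the axis of $g_i$ if $\psi_i=\theta$. Three cases arise.
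\begin{itemize}
\item At the trivial connection the rank is $6$. It is non-singular, with $b^2_\phi=3$.
\item On each of the three spheres where exactly one $g_i$ is trivial, the kernel is defined by $X_i=0$ and one axial condition, so the rank is $4$. These connections are non-singular, with $b^2_\phi=5$.
\item On the sphere $g_1=g_2\neq\unit$, the axial component of $X_3$ is the sum of those of $X_1$ and $X_2$, so the rank is $2$. These connections are singular, with $b^2_\phi=7$.
\end{itemize}
Thus $b^2_0=5$. The manifold $\calF_0$ is compact, so $1/J(\delta^1)$ is integrable on it.

\subsection*{The divergence degree}

By \eqref{cosine}, integration over the axes turns the Haar measure into
\begin{equation}
8\pi^2\sin^2\psi_1\sin^2\psi_2\ d\psi_1\,d\psi_2\,dt=8\pi^2\sin\psi_1\sin\psi_2\sin\psi_3\ d\psi_1\,d\psi_2\,d\psi_3 .
\end{equation}
Near $(\theta,\theta,\theta)$, the condition $t\le1$ describes the half-space $\psi_1+\psi_2+\psi_3\le3\theta$, and $|H|^2=9\sum_i(\psi_i-\theta)^2$.

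Let $u$ be a continuous function of the $\psi_i$, equal to $1$ near $(\theta,\theta,\theta)$ and supported in a small neighborhood of that point. Using \eqref{heat}, the substitution $\psi_i=\theta+\sqrt\tau\,s_i$ and dominated convergence, we find
\begin{equation}
\calZ_\tau[u]\ \sim\ \Lambda_\tau^9\cdot8\pi^2\sin^3\theta\cdot\frac12\,(3\Lambda_\tau)^{-3}=\frac{\sqrt3\,\pi^2}{18}\,\Lambda_\tau^6 .
\end{equation}
On the other hand, $\calZ_\tau[1-u]=O(\Lambda_\tau^5)$ by \eqref{away}. Hence $\Omega(\Gamma,\SU(2))=6$, which is not the second twisted Betti number of any flat connection on this foam.

\begin{thebibliography}{99}

\bibitem{PR}
G.~Ponzano and T.~Regge, ``Semiclassical limit of Racah coefficients,'' in \emph{Spectroscopic and group theoretical methods in physics}, North-Holland, 1968.

\bibitem{witten}
E.~Witten, ``On quantum gauge theories in two dimensions,'' \emph{Commun. Math. Phys.}, vol.~141, pp.~153--209, 1991.

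\bibitem{perez-rovelli}
A.~Perez and C.~Rovelli, ``A spin foam model without bubble divergences,'' \emph{Nucl. Phys. B}, vol.~599, pp.~255--282, 2001.

\bibitem{freidel-louapre}
L.~Freidel and D.~Louapre, ``Diffeomorphisms and spin foam models,'' \emph{Nucl. Phys. B}, vol.~662, pp.~279--298, 2003.

\bibitem{barrett}
J.~W.~Barrett and I.~Naish-Guzman, ``The Ponzano-Regge model,'' \emph{Class. Quant. Grav.}, vol.~26, p.~155014, 2009, [arXiv:0803.3319].

\bibitem{BS-cell}
V.~Bonzom and M.~Smerlak, ``Bubble divergences from cellular cohomology,'' 2010, [arXiv:1004.5196].

\bibitem{BS}
V.~Bonzom and M.~Smerlak, ``Bubble divergences from twisted cohomology,'' 2010, [arXiv:1008.1476].

\bibitem{BS-sorting}
V.~Bonzom and M.~Smerlak, ``Bubble divergences: sorting out topology from cell structure,'' 2011, [arXiv:1103.3961].

\bibitem{smerlak}
M.~Smerlak, \emph{Divergences in spinfoam quantum gravity}, PhD thesis, 2011, [arXiv:1201.4874].

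\bibitem{forman}
R.~Forman, ``Small volume limits of 2-d Yang-Mills,'' \emph{Commun. Math. Phys.}, vol.~151, pp.~39--52, 1993.

\bibitem{hwang}
C.-R.~Hwang, ``Laplace's method revisited: weak convergence of probability measures,'' \emph{Ann. Probab.}, vol.~8, pp.~1177--1182, 1980.

\bibitem{ludewig}
M.~Ludewig, ``Strong short time asymptotics and convolution approximation of the heat kernel,'' Appendix A, 2016, [arXiv:1607.05152].

\bibitem{banyaga}
A.~Banyaga and D.~Hurtubise, ``A proof of the Morse-Bott lemma,'' \emph{Expo. Math.}, vol.~22, pp.~365--373, 2004.

\bibitem{palais}
R.~S.~Palais, ``Morse theory on Hilbert manifolds,'' \emph{Topology}, vol.~2, pp.~299--340, 1963.

\bibitem{boumal}
N.~Boumal, C.~Criscitiello and Q.~Rebjock, ``Smooth, globally Polyak-{\L}ojasiewicz functions are nonlinear least-squares,'' 2026, [arXiv:2604.07972].

\bibitem{tian}
J.~Tian, ``Small-ball asymptotics of Gaussian matrix products: Open Fermi shells and the Grassmannian,'' 2026, [arXiv:2611.22414].

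\bibitem{debortoli}
V.~De Bortoli and A.~Desolneux, ``On quantitative Laplace-type convergence results for some exponential probability measures, with two applications,'' 2021, [arXiv:2110.12922].

\bibitem{whitney}
H.~Whitney, ``Elementary structure of real algebraic varieties,'' \emph{Ann. Math.}, vol.~66, pp.~545--556, 1957.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BGV}
N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{lubotzky}
A.~Lubotzky and A.~R.~Magid, ``Varieties of representations of finitely generated groups,'' \emph{Mem. Amer. Math. Soc.}, vol.~58, no.~336, 1985.

\end{thebibliography}

\end{document}
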